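# Operational axioms for C\*-algebra representation of states and interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent systems and a faithful state yield a C\*-algebra of transformations, but leave the states undetermined. It is shown here that, in finite dimensions, the gap is closed by *continuous reversibility within superselection sectors*. The main step is a classification of the continuous reversible interactions in locally observable theories closed under the use of ancillas. Between two systems with arbitrary convex state spaces, each having a unique invariant state, every such interaction is a unitary evolution of complex quantum subsystems. Continuous reversibility therefore forces all bipartite entanglement to be quantum. With a faithful state and unrestricted effects, the theories that remain are exactly those of finite-dimensional C\*-algebras and completely positive maps. No purification, homogeneity or subspace axiom is used.

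## 1. Introduction

In Ref. [1] D'Ariano derived a C\*-algebra representation of the transformations of a system from two postulates, the existence of independent systems and of a symmetric faithful state. The representation acts on the linear space of effects and says little about the convex set of states: as noted there, models related to Popescu–Rohrlich (PR) boxes satisfy both postulates. That paper ends by asking for a further postulate that selects Quantum and Classical Mechanics, and suggests exploiting the fact that quantum transformations are built from multiplications in a smaller algebra. The answer given in Ref. [2] still required a mathematical postulate, the Choi–Jamiołkowski isomorphism.

Several operational reconstructions are now available. Those that follow Hardy [3] in using reversibility add an axiom on subspaces or on elementary systems [4, 5]. The one based on purification [6] has recently been reduced by Nakahira [7] to two postulates, local observability and essentially unique purification; these exclude classical systems and superselection rules. Barnum, Ududec and van de Wetering [8] use local observability, continuous reversibility, and a steering state for *every* marginal, which makes the cone of states homogeneous.

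What reversibility and local observability imply by themselves has, to my knowledge, remained open. De la Torre, Masanes, Short and Müller [9] asked whether all such theories can be represented within quantum theory (see also Ref. [10]). The classifications known for continuous interactions take the local state spaces to be Euclidean balls, of dimension three [9] or of any dimension [11, 12].

In the present paper I treat arbitrary finite-dimensional state spaces, for theories in which any system can be used as an ancilla. Theorem 1 classifies the continuous reversible interactions. Theorem 2 determines all bipartite state spaces compatible with continuous reversibility, and shows that non-quantum degrees of freedom can never be entangled. Theorems 3 and 4 add a *single* faithful state per system and answer the question of Ref. [1], superselection rules included. Theorem 5 obtains complex Hilbert spaces from the sole possibility of exchanging two identical systems continuously. The limits of these results are discussed in the conclusions.

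## 2. The postulates

As in Ref. [1], an experiment is a set of probabilistic transformations, obtained by coupling the object to an apparatus and reading the apparatus. The postulates are the following, and their terms are made precise in Sect. 3.

**Postulate 1 (Independent systems).** *Any two systems form a composite, on which local experiments can be run independently and suffice to identify the joint state. Either system can serve as an ancilla for the other.*

**Postulate 2 (Faithful state).** *Two copies of a system have a symmetric joint state from which every joint state can be prepared, with nonzero probability, by acting on one copy.*

**Postulate 3 (Continuous reversibility).** *Two pure states that are not separated by a superselection rule are connected by a continuous reversible evolution.*

Postulate 1 is assumed throughout, and the other two only where stated. It includes local observability (local tomography), which Ref. [1] derives for identical systems from its two postulates. It holds in every convex, causal, locally tomographic theory in the circuit framework of Refs. [6, 7].

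## 3. The statistical and dynamical structure

A system $A$ has a finite-dimensional real vector space $V_A$ and three convex cones.

- The cone $\mathfrak S_A\subset V_A$ of unnormalized **states** is closed and spans $V_A$. We write $\rho\leq\sigma$ when $\sigma-\rho\in\mathfrak S_A$.
- The cone $\mathfrak P_A\subset V_A^*$ of **effects** spans $V_A^*$ and is nonnegative on states. It contains the deterministic effect $u_A$, which is strictly positive on nonzero states.
- The cone $\mathfrak T_A\subset\operatorname{End}(V_A)$ of **transformations** is the closed cone generated by the physical ones. It contains the identity $\mathcal I$, is closed under composition, and maps states to states.

A **pure state** is an extreme point of the compact set of states with $u_A(\rho)=1$. Pure states span $V_A$. Effects are **unrestricted** when $\mathfrak P_A$ contains every functional that is nonnegative on states. This will be assumed only in Theorem 4.

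Postulate 1 means that $V_{AB}=V_A\otimes V_B$ and $u_{AB}=u_A\otimes u_B$, and that products of states, effects and transformations belong to the corresponding cones of $AB$. Composition is associative and does not depend on the order in which systems are listed. Moreover, for $\Psi\in\mathfrak S_{AB}$, $T\in\mathfrak T_{AB}$, $\sigma\in\mathfrak S_B$ and $e\in\mathfrak P_B$,

$$(\mathcal I\otimes e)\Psi\in\mathfrak S_A,\qquad T_{e,\sigma}:=(\mathcal I\otimes e)\,T\,(\mathcal I\otimes\sigma)\in\mathfrak T_A. \tag{1}$$

The second condition is the ancilla rule: preparing $B$, coupling it to $A$ and reading it produces a transformation of $A$.

Postulate 2 means that $\mathfrak S_{AA}=\{(T\otimes\mathcal I)\Phi: T\in\mathfrak T_A\}$ for some symmetric state $\Phi$. This is the preparational faithfulness of Ref. [1]. Dynamical faithfulness will follow from it.

A transformation $T$ is **reversible** when $T^{-1}\in\mathfrak T_A$ and $u_A\circ T=u_A$. Reversible transformations form a compact Lie group, whose identity component we denote by $G_A$. (The deterministic evolutions available in a given theory may form a smaller connected group. Each of our hypotheses holds for $G_A$ if it holds for that subgroup.) Two systems **interact** when $G_{AB}$ is larger than $G_A\times G_B$.

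A **superselection projector** is an idempotent $P$ with $P,\mathcal I-P\in\mathfrak T_A$, namely an outcome of a test that disturbs nothing (compare Ref. [13]). For pure $\psi$, the decomposition $\psi=P\psi+(\mathcal I-P)\psi$ gives $P\psi\in\{0,\psi\}$. These projectors therefore commute and form a finite Boolean algebra. Its atoms $P_i$ define the **sectors** $A_i$, with states $P_i\mathfrak S_A$, transformations $P_i\mathfrak T_AP_i$, and effects obtained by restriction. Every pure state lies in one sector. The group $G_A$, being connected, preserves each sector. Postulate 3 means that, for every system, composite or not, $G_A$ is transitive on the pure states of each sector.

### 3.1 Generators

We will need all the generators of invertible transformations, including those that do not preserve normalization:

$$\mathfrak h_A:=\{X\in\operatorname{End}(V_A): e^{tX}\in\mathfrak T_A\ \ \forall t\in\mathbb R\}.$$

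This is the Lie algebra of the closed group $\{T: T,T^{-1}\in\mathfrak T_A\}$, and it contains $\mathcal I$. The Lie algebra of $G_A$ is $\mathfrak g_A=\{X\in\mathfrak h_A:u_A\circ X=0\}$.

**Lemma 1.** *For any two systems,*

$$\mathfrak h_A\otimes\mathcal I+\mathcal I\otimes\mathfrak h_B\ \subseteq\ \mathfrak h_{AB}\ \subseteq\ \mathfrak h_A\otimes\mathfrak h_B. \tag{2}$$

*Proof.* The first inclusion holds because local transformations are transformations of $AB$. For the second, take $X\in\mathfrak h_{AB}$, a nonzero effect $e$ of $B$, and an interior state $\sigma$ of $B$, scaled so that $e(\sigma)=1$. By Eq. (1),

$$F(t):=(e^{tX})_{e,\sigma}=\mathcal I+tX_{e,\sigma}+O(t^2)$$

belongs to $\mathfrak T_A$ for both signs of $t$. So does $\lim_N F(t/N)^N=\exp(tX_{e,\sigma})$, whence $X_{e,\sigma}\in\mathfrak h_A$. Such $e$ and $\sigma$ span $V_B^*$ and $V_B$, so $X\in\mathfrak h_A\otimes\operatorname{End}(V_B)$. Symmetrically, $X\in\operatorname{End}(V_A)\otimes\mathfrak h_B$. The intersection of these two spaces is $\mathfrak h_A\otimes\mathfrak h_B$. ∎

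For balls, an inclusion of this type follows from the first-order constraints of Refs. [9, 11, 12]. Two-sided perturbations of the identity are also exponentiated in Ref. [7]. What matters below is that the *same* local algebras occur on both sides of Eq. (2).

### 3.2 Ergodic systems

We call $A$ **ergodic** when $G_A$ fixes exactly one normalized state $\chi_A$. The Haar average over $G_A$ is then the map $\rho\mapsto u_A(\rho)\chi_A$. Hence $\chi_A$ is interior, the invariant vectors are the multiples of $\chi_A$, and the invariant functionals are the multiples of $u_A$. Transitivity on pure states implies ergodicity, since all pure states then have the same average. A composite of ergodic systems is ergodic, with invariant state $\chi_A\otimes\chi_B$, since $G_A\times G_B$ fixes no other state.

We will use the following remark repeatedly. If $X\in\mathfrak h_A$ annihilates an interior state $\chi$, then $e^{tX}$ preserves the compact neighborhood $\{v:-\chi\leq v\leq\chi\}$ of the origin. Therefore

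$$X\chi=0\ \Longrightarrow\ X\text{ is diagonalizable over }\mathbb C\text{, with imaginary eigenvalues.} \tag{3}$$

**Lemma 2.** *If $A$ is ergodic, $\mathfrak h_A$ is the direct sum of a semisimple ideal and of its center $\mathfrak z_A$. Moreover $\mathfrak z_A=\mathbb R\mathcal I\oplus\mathfrak z_A^0$, where $\mathfrak z_A^0$ annihilates $\chi_A$.*

*Proof.* Let $\mathfrak r$ be the solvable radical of $\mathfrak h_A$. In any Lie algebra of matrices, the ideal $\mathfrak n=[\mathfrak h_A,\mathfrak r]$ consists of nilpotent matrices [14, Ch. I, §5.3]. By Engel's theorem there is a chain $0=\mathfrak n_0\subset\dots\subset\mathfrak n_m=\mathfrak n$ of ideals of $\mathfrak n$, with $\mathfrak n_{j+1}=\mathfrak n_j+\mathbb RY_j$.

Suppose that a nonzero state $\rho$ is annihilated by $\mathfrak n_j$. Then $e^{tY_j}\rho$ is a polynomial in $t$ whose values are states annihilated by $\mathfrak n_j$. Its leading coefficient is a nonzero state, because the cone is closed, and is annihilated by $\mathfrak n_{j+1}$. By induction, $\mathfrak n$ annihilates a nonzero state.

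The common kernel of the ideal $\mathfrak n$ is $G_A$-invariant, so by averaging it contains $\chi_A$. By Eq. (3) the nilpotent elements of $\mathfrak n$ are diagonalizable, whence $\mathfrak n=0$. Thus $\mathfrak r$ is the center, and the Levi decomposition is a direct sum of ideals. Finally, a central element commutes with $G_A$, so it maps $\chi_A$ to a multiple of $\chi_A$. ∎

## 4. The C\*-algebra of an interaction

Let $A$ and $B$ be ergodic, and put $L=\mathfrak h_{AB}^{\mathbb C}$, the superscript denoting complexification. We write $\mathfrak a$ for a simple ideal of $\mathfrak h_A^{\mathbb C}$, $\mathfrak b$ for one of $\mathfrak h_B^{\mathbb C}$, and a bar for complex conjugation. We call $\mathfrak a$ and $\mathfrak b$ **linked** when $\mathfrak a\otimes\mathfrak b\subseteq L$.

We now show that a link produces an associative algebra. The idea that composition forces associativity goes back to Grgin and Petersen [15] and Kapustin [16], who assume that observables generate the dynamics. Commutator arguments like the one below also occur for root-graded Lie algebras [17] and in quantum control [18].

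**Lemma 3.**

*(a) Each simple ideal is linked to at most one ideal of the other system. If $\mathfrak a$ is linked, then $\mathbb C\mathcal I\oplus\mathfrak a$ is closed under composition and is isomorphic to $M_n(\mathbb C)$, with $n\geq2$.*

*(b) If $\mathfrak a$ is linked, then $\bar{\mathfrak a}\neq\mathfrak a$.*

*(c) One has*

$$L=\mathfrak h_A^{\mathbb C}\otimes\mathcal I+\mathcal I\otimes\mathfrak h_B^{\mathbb C}+\sum_{\text{linked}}\mathfrak a\otimes\mathfrak b. \tag{4}$$

*Proof.* (a) Fix $\mathfrak b$ and define

$$D_{\mathfrak b}:=\{x\in\mathfrak h_A^{\mathbb C}:x\otimes\mathfrak b\subseteq L\}.$$

By the first inclusion in Eq. (2), this is a Lie ideal of $\mathfrak h_A^{\mathbb C}$ containing $\mathcal I$. For $x\in D_{\mathfrak b}$ and $y,y'\in\mathfrak b$ we have

$$[x\otimes y,\,x\otimes y']=x^2\otimes[y,y']\in L. \tag{5}$$

Since $[\mathfrak b,\mathfrak b]=\mathfrak b$, it follows that $x^2\otimes\mathfrak b\subseteq L$. The second inclusion in Eq. (2) then gives $x^2\in\mathfrak h_A^{\mathbb C}$, so $x^2\in D_{\mathfrak b}$. A linear space closed under squares and commutators is closed under products. Hence $D_{\mathfrak b}$ is a unital associative algebra.

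By Lemma 2, the Lie ideal $D_{\mathfrak b}$ is the sum of some simple ideals and of its center $D_{\mathfrak b}\cap\mathfrak z_A^{\mathbb C}$. Its Jacobson radical is a solvable Lie ideal, so it lies in this center. By Eq. (3), $\mathfrak z_A^{\mathbb C}$ is simultaneously diagonalizable and contains no nonzero nilpotent. The radical thus vanishes, and $D_{\mathfrak b}$ is a direct sum of full matrix algebras.

Let $P=c\mathcal I+z$ be a central idempotent, with $z\in(\mathfrak z_A^0)^{\mathbb C}$. The joint eigenvalues of the real operators in $\mathfrak z_A^0$ are imaginary, so they come in opposite pairs. They include zero, because $\mathfrak z_A^0\chi_A=0$. The spectrum of $P$ therefore contains $c$ and is symmetric about $c$. As it lies in $\{0,1\}$, it equals $\{c\}$, and $P$ is $0$ or $\mathcal I$.

We conclude that $D_{\mathfrak b}\simeq M_n(\mathbb C)$. Thus either $D_{\mathfrak b}=\mathbb C\mathcal I$, or $D_{\mathfrak b}=\mathbb C\mathcal I\oplus\mathfrak a$ for a single $\mathfrak a\simeq\mathfrak{sl}_n$. The same holds for the algebra $D_{\mathfrak a}\subseteq\mathfrak h_B^{\mathbb C}$ defined symmetrically.

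(b) If $\bar{\mathfrak a}=\mathfrak a$, then $\mathbb C\mathcal I\oplus\mathfrak a$ is the complexification of a real associative algebra $R\subseteq\mathfrak h_A$. For $x\in R$ and small $\varepsilon>0$, the logarithms of $\mathcal I\pm\varepsilon x$ lie in $R$, so $\mathcal I\pm\varepsilon x\in\mathfrak T_A$. For pure $\psi$, the decomposition

$$2\psi=(\mathcal I+\varepsilon x)\psi+(\mathcal I-\varepsilon x)\psi$$

gives $x\psi\in\mathbb R\psi$. Then $R$ is diagonal in a basis of pure states and is commutative, contradicting $n\geq2$.

(c) The semisimple part of $\mathfrak h_B^{\mathbb C}$ acts on $\mathfrak h_A^{\mathbb C}\otimes\mathfrak h_B^{\mathbb C}$ by commutators, and $L$ is a submodule. The ideals $\mathfrak b$ are inequivalent, nontrivial, irreducible modules. The isotypic decomposition and Schur's lemma give

$$L=\big(L\cap(\mathfrak h_A^{\mathbb C}\otimes\mathfrak z_B^{\mathbb C})\big)\oplus\bigoplus_{\mathfrak b}D_{\mathfrak b}\otimes\mathfrak b.$$

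Decompose the first summand in the same way under the semisimple part of $\mathfrak h_A^{\mathbb C}$. We obtain the local terms $\mathfrak a\otimes(D_{\mathfrak a}\cap\mathfrak z_B^{\mathbb C})=\mathfrak a\otimes\mathcal I$, together with the complexification of $\mathfrak h_{AB}\cap(\mathfrak z_A\otimes\mathfrak z_B)$.

Up to local terms, an element $X$ of this last space lies in $\mathfrak z_A^0\otimes\mathfrak z_B^0$. Its eigenvalues are sums of products of two imaginary numbers, hence real. But $X$ annihilates the interior state $\chi_A\otimes\chi_B$, so Eq. (3) gives $X=0$. ∎

Below, $\operatorname{Herm}(\mathsf H)$ is the real space of selfadjoint operators on $\mathsf H$, and $\operatorname{Ad}M$ is the map $\rho\mapsto M\rho M^\dagger$.

**Theorem 1.** *Let $A$ and $B$ be ergodic. There are an integer $k\geq0$, complex Hilbert spaces $\mathsf H_\alpha,\mathsf K_\alpha$ of dimension at least two, real spaces $V_0,W_0$, and identifications*

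$$V_A=\bigotimes_{\alpha=1}^k\operatorname{Herm}(\mathsf H_\alpha)\otimes V_0,\qquad V_B=\bigotimes_{\alpha=1}^k\operatorname{Herm}(\mathsf K_\alpha)\otimes W_0, \tag{6}$$

*under which $u_A=\operatorname{Tr}\otimes u_0$, $u_B=\operatorname{Tr}\otimes u_0'$, and the following hold.*

*(i) For every operator $M$ on $\mathsf H_\alpha$, on $\mathsf K_\alpha$, or on $\mathsf H_\alpha\otimes\mathsf K_\alpha$, the map $\operatorname{Ad}M$ on that factor is a transformation of $A$, $B$, or $AB$, respectively.*

*(ii) There are connected groups $G_0$ on $V_0$ and $G_0'$ on $W_0$ such that $G_{AB}$ consists exactly of the maps*

$$\operatorname{Ad}U_1\otimes\dots\otimes\operatorname{Ad}U_k\otimes g\otimes g', \tag{7}$$

*with $U_\alpha$ unitary on $\mathsf H_\alpha\otimes\mathsf K_\alpha$, $g\in G_0$ and $g'\in G_0'$. Likewise, $G_A$ consists of the maps $\bigotimes_\alpha\operatorname{Ad}U_\alpha\otimes g$ with $U_\alpha$ unitary on $\mathsf H_\alpha$, and similarly for $G_B$.*

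*Proof.* Conjugation sends linked pairs to linked pairs, and fixes none of them by Lemma 3(b). Choose one pair $(\mathfrak a_\alpha,\mathfrak b_\alpha)$ from each conjugate couple, and identify

$$D_\alpha:=\mathbb C\mathcal I\oplus\mathfrak a_\alpha=\operatorname{End}(\mathsf H_\alpha),\qquad \mathbb C\mathcal I\oplus\mathfrak b_\alpha=\operatorname{End}(\mathsf K_\alpha).$$

The connected group $G_A$ acts on $D_\alpha$ by conjugation, through a compact subgroup of $PGL(\mathsf H_\alpha)$. Choose a scalar product on $\mathsf H_\alpha$ for which this action is implemented by unitaries. Do the same for $\mathsf K_\alpha$.

The $2k$ algebras $D_\alpha,\bar D_\alpha$ commute, since they come from distinct simple ideals. Their tensor product is a simple algebra, so it embeds unitally in $\operatorname{End}(V_A^{\mathbb C})$. It also acts on the complexification of $Q=\bigotimes_\alpha\operatorname{Herm}(\mathsf H_\alpha)$, by

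$$x:\rho\mapsto x\rho,\qquad \bar x:\rho\mapsto\rho x^\dagger\qquad(x\in D_\alpha). \tag{8}$$

This action is an isomorphism onto $\operatorname{End}(Q^{\mathbb C})$, and it respects complex conjugation. Thus $V_A$ is a unital module over the real matrix algebra $\operatorname{End}(Q)$. Every such module has the form $Q\otimes V_0$, with commutant $\operatorname{End}(V_0)$. The same argument for $B$ completes Eq. (6).

The center and the unlinked ideals commute with $\operatorname{End}(Q)$. Their real elements therefore form an algebra $\mathfrak h_0$ acting on $V_0$ alone, and similarly we have $\mathfrak h_0'$ on $W_0$. Put $\ell(x)\rho=x\rho+\rho x^\dagger$. Since

$$\mathfrak a_\alpha\otimes\mathcal I+\mathcal I\otimes\mathfrak b_\alpha+\mathfrak a_\alpha\otimes\mathfrak b_\alpha=\mathfrak{sl}(\mathsf H_\alpha\otimes\mathsf K_\alpha),$$

Eq. (4) gives

$$\begin{aligned}\mathfrak h_A&=\bigoplus_\alpha\ell\big(\mathfrak{sl}(\mathsf H_\alpha)\big)\oplus\mathfrak h_0,\\ \mathfrak h_{AB}&=\bigoplus_\alpha\ell\big(\mathfrak{sl}(\mathsf H_\alpha\otimes\mathsf K_\alpha)\big)\oplus(\mathfrak h_0\otimes\mathcal I+\mathcal I\otimes\mathfrak h_0').\end{aligned} \tag{9}$$

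Now $e^{\ell(x)}=\operatorname{Ad}e^x$. Products and rescalings give (i) for invertible $M$, and closure gives it for all $M$.

By the choice of scalar products, each element of $G_A$ is a product of unitary conjugations and of a map on $V_0$. It therefore commutes with the average $\tau$ over all unitary conjugations of the factors $\mathsf H_\alpha$. The functional $u_A\circ\tau$ is then $G_A$-invariant, and by (i) it is strictly positive on nonzero states. Ergodicity makes it a positive multiple of $u_A$. Since $\tau$ factors through the trace on $Q$, we get $u_A=\operatorname{Tr}\otimes u_0$, and likewise for $B$.

Finally, take $X=\sum_\alpha\ell(x_\alpha)+a\otimes\mathcal I+\mathcal I\otimes b$ as in Eq. (9). Then

$$u_{AB}\circ X=\sum_\alpha\operatorname{Tr}[(x_\alpha+x_\alpha^\dagger)\,\cdot\,]\otimes u_0\otimes u_0'+\operatorname{Tr}\otimes(u_0a\otimes u_0'+u_0\otimes u_0'b).$$

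The $x_\alpha$ are traceless and act on different factors. The expression thus vanishes exactly when each $x_\alpha$ is anti-selfadjoint and, for some real $c$, one has $u_0a=cu_0$ and $u_0'b=-cu_0'$. Replacing $a,b$ by $a-c\mathcal I,b+c\mathcal I$ leaves $X$ unchanged. This proves Eq. (7), with $G_0$ generated by $\{a\in\mathfrak h_0:u_0a=0\}$ and $G_0'$ defined in the same way. The computation for $G_A$ and $G_B$ is identical. ∎

Equation (8) is the multiplier structure that Ref. [1] proposed as the mark of Quantum Mechanics. Here it is a consequence of the interaction.

We will use one more observation. If the space of a system is a single $\operatorname{Herm}(\mathsf H)$, with $u=\operatorname{Tr}$ and all the maps $\operatorname{Ad}M$ allowed, then

$$\mathfrak S=\{\rho:\rho\text{ is a positive operator}\}. \tag{10}$$

Indeed, $\operatorname{Tr}[M\rho M^\dagger]\geq0$ for all $M$ forces every state to be positive, and operators $M$ of rank one produce every rank-one projector.

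**Corollary 1.** *(a) If two ergodic systems interact and $\mathfrak g_A$ is simple, the normalized states of $A$ are the density matrices of a complex Hilbert space. If $\mathfrak g_B$ is also simple, $AB$ is the quantum tensor product.*

*(b) If no two of the ergodic systems $A^{(1)},\dots,A^{(n)}$ interact, every continuous reversible evolution of their composite is local.*

*Proof.* (a) Interaction means $k\geq1$. Simplicity of $\mathfrak g_A$ forces $k=1$ and $G_0$ trivial. Then $G_A$ fixes $I\otimes V_0$, so $\dim V_0=1$. Now apply Eq. (10), first to $A$ and then to $AB$.

(b) Suppose inductively that the generators of $C=A^{(1)}\cdots A^{(n-1)}$ are sums of local ones. Each simple ideal of $C$ then belongs to some $A^{(m)}$. If it were linked to an ideal of $A^{(n)}$, Lemma 1, applied to the cut between $A^{(m)}A^{(n)}$ and the rest, would give a link within that pair. The pair would then interact, by Theorem 1. Hence there is no link, and Eqs. (4) and (7) complete the induction. ∎

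## 5. Continuous reversibility and tensor product

We now pass from the evolutions to the joint states.

**Theorem 2.** *Let $G_A$, $G_B$ and $G_{AB}$ be transitive on pure states. In the identification (6), the pure states of $A$ and of $AB$ are exactly*

$$\bigotimes_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|\otimes v\qquad\text{and}\qquad\bigotimes_\alpha|\Psi_\alpha\rangle\langle\Psi_\alpha|\otimes v\otimes w, \tag{11}$$

*and similarly for $B$. Here $\psi_\alpha\in\mathsf H_\alpha$ and $\Psi_\alpha\in\mathsf H_\alpha\otimes\mathsf K_\alpha$ are arbitrary unit vectors, while $v$ and $w$ range over one orbit of $G_0$ and of $G_0'$, respectively.*

*Proof.* Choose rank-one projectors $\pi_\alpha$ on $\mathsf H_\alpha$, and put

$$\Pi_t=\bigotimes_\alpha\operatorname{Ad}\big(\pi_\alpha+t(I-\pi_\alpha)\big)\otimes\mathcal I\in\mathfrak T_A.$$

The states fixed by the idempotent $\Pi_0$ form a closed cone $F=\Pi_0\mathfrak S_A$, which is nonzero because states span $V_A$. If $0\leq\rho\leq\varphi\in F$, then $0\leq\Pi_t\rho\leq\varphi$ for all $t$. The polynomial $\Pi_t\rho$ is bounded, hence constant, so $\rho=\Pi_1\rho=\Pi_0\rho\in F$. Thus $F$ is a face, and it contains a pure state $\bigotimes_\alpha\pi_\alpha\otimes v$. Its $G_A$-orbit is the first family in Eq. (11).

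A product $\psi\otimes\varphi$ of pure states is pure. Indeed, if $0\leq\Psi\leq\psi\otimes\varphi$, Eq. (1) gives $(\mathcal I\otimes e)\Psi\in\mathbb R\psi$ for every effect $e$. Hence $\Psi\in\psi\otimes V_B$, and symmetrically $\Psi\in V_A\otimes\varphi$. The pure states of $AB$ are therefore the orbit of $\psi\otimes\varphi$ under the group (7), which is the second family. ∎

Under Postulate 3, Theorem 2 applies to every pair of sectors. To see this, we check that *the sectors of $AB$ are the products $A_iB_j$*. Let $P$ be a superselection projector of $AB$. The transformations $P_{e,\sigma}$ and $(\mathcal I-P)_{e,\sigma}$ sum to $e(\sigma)\mathcal I$, so every pure state of $A$ is an eigenvector of $P_{e,\sigma}$. The pure states of a sector form a connected set, so the eigenvalue is constant on each sector. Thus $P_{e,\sigma}\in\operatorname{Span}\{P_i\}$. Arguing also for $B$, with sector projectors $P_j'$, we get $P\in\operatorname{Span}\{P_i\otimes P_j'\}$, as claimed. The sectors $A_i$, $B_j$ and $A_iB_j$ inherit Postulate 1 by restriction, and each has a transitive connected group.

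**Corollary 2.** *Under Postulates 1 and 3, the statistics of local measurements on any bipartite state have a finite-dimensional quantum model. In particular, Tsirelson's bound holds and there are no PR boxes.*

*Proof.* Finite mixtures of quantum models are quantum, so we may take a pure state. By Eq. (11) it has the form $|\Psi\rangle\langle\Psi|\otimes v\otimes w$, with $\Psi\in\mathsf H\otimes\mathsf K$, $\mathsf H=\bigotimes\mathsf H_\alpha$ and $\mathsf K=\bigotimes\mathsf K_\alpha$.

An effect $e$ of $A$ defines a selfadjoint operator $\hat e$ by $e(\rho\otimes v)=\operatorname{Tr}[\hat e\rho]$, and $\hat u_A=I$. The conditional state of $B$ is

$$\operatorname{Tr}_{\mathsf H}\big[(\hat e\otimes I)|\Psi\rangle\langle\Psi|\big]\otimes w.$$

Its first factor is positive, as one sees by applying $\mathcal I\otimes u_0'$ and using Theorem 2. By the Schmidt decomposition, the compression of $\hat e$ to the support of the marginal of $\Psi$ is then positive. The same holds for the effects of $B$. These compressions turn local measurements into POVMs that give the same probabilities on $\Psi$. ∎

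## 6. The quantum C\*-algebra of states and effects

The factor $V_0$ cannot be removed using Postulates 1 and 3 alone. Any state space with a transitive connected group satisfies both, if composites are given only separable states, effects and transformations. We now see that the faithful state removes it.

### 6.1 The role of the faithful state

An operator on $\mathsf K_1\otimes\dots\otimes\mathsf K_k$ is **separable** when it is a sum of products of positive operators.

**Theorem 3.** *Under Postulates 1–3, the space of every sector is $\operatorname{Herm}(\mathsf K_1\otimes\dots\otimes\mathsf K_k)$ for some $k\geq0$, with $\dim\mathsf K_\alpha\geq2$ and $u=\operatorname{Tr}$. Its states are exactly the separable operators, and all its effects are separable operators.*

*Proof.* Write $\Phi=\sum_rp_r\Phi_r$ as a finite mixture of pure states, and define the subspaces

$$R_r=\{(f\otimes\mathcal I)\Phi_r:f\in V_A^*\}.$$

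Each $R_r$ lies within one sector. For a pure state $\psi$, Postulate 2 gives a transformation $T$ with $\psi\otimes\psi=(T\otimes\mathcal I)\Phi$. Hence

$$\psi=(u_A\circ T\otimes\mathcal I)\Phi=\sum_rp_r\,(u_A\circ T\otimes\mathcal I)\Phi_r. \tag{12}$$

Each term is a state, so by purity $\psi\in R_r$ for some $r$.

Fix $\psi$ in the sector $A_i$. The finitely many sets $\{g\in G_A:g\psi\in R_r\}$ cover the connected Lie group $G_A$, and each is the zero set of an analytic map. One of them has an interior point, and is therefore the whole group. For this $r$, the subspace $R_r$ contains all the pure states of $A_i$, so $R_r=V_{A_i}$.

Apply Theorem 2 to the sector $A_jA_i$ containing $\Phi_r$. Fix a basis of each $\mathsf K_\alpha$, and write $\Psi_\alpha=\sum_mN_\alpha|m\rangle\otimes|m\rangle$ with $N_\alpha:\mathsf K_\alpha\to\mathsf H_\alpha$. The equality $R_r=V_{A_i}$ forces $W_0=\mathbb Rw$, and forces every $N_\alpha$ to be injective. The statement on states now follows from Theorem 2.

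For an effect $e=\operatorname{Tr}[\hat e\,\cdot\,]$ of $A_i$ we have

$$(\mathcal I\otimes e)\Phi_r=N\hat e^{\,t}N^\dagger\otimes v,\qquad N=\bigotimes_\alpha N_\alpha.$$

This is a state of $A_j$, so $N\hat e^{\,t}N^\dagger$ is separable by Theorem 2. Applying left inverses of the $N_\alpha$ and transposing shows that $\hat e$ is separable. ∎

Equation (12) also shows that $\Phi$ has full rank as a tensor. The map $T\mapsto(T\otimes\mathcal I)\Phi$ is thus injective on $\operatorname{End}(V_A)$, which gives dynamical faithfulness.

Every value of $k$ can occur. Take as systems the $k$-tuples of Hilbert spaces, composed componentwise. Allow the separable states and effects, and all sums of products of completely positive maps. These cones satisfy Eq. (1), products of unitaries are transitive on pure states, and a product of $k$ maximally entangled states is faithful. This theory describes $k$ quantum species that cannot be entangled with one another.

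### 6.2 Unrestricted effects

**Theorem 4.** *A theory with unrestricted effects satisfies Postulates 1–3 if and only if each system is described by a finite-dimensional complex C\*-algebra $\mathcal A=\bigoplus_i\mathsf B(\mathsf H_i)$, in the following sense. States and effects are the positive elements, paired by the trace, with $u=\operatorname{Tr}$. The cone of transformations is that of the completely positive maps. Composites are described by tensor products.*

*Proof.* Assume the postulates. For $k\geq2$, an entangled projector is nonnegative on separable states and is not separable. Theorem 3 therefore gives $k\leq1$, and the states of each sector are all the positive operators on a Hilbert space.

Call a sector nontrivial when $k=1$. By Eq. (9), its complexified algebra of generators has exactly two simple ideals, the traceless left and right multiplications. Transposing the matrix representation exchanges the two. We must choose representations that are consistent for all sectors at once.

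Let $X$ and $Y$ be nontrivial sectors of any two systems. Then $XY$ is also a nontrivial sector, so it has two simple ideals. Without a link, Eq. (4) would give it four. Hence each ideal of $X$ is linked to exactly one ideal of $Y$, and the conjugate ideals are linked to each other.

Linking is symmetric, and we claim that it is transitive. Let $\mathfrak a,\mathfrak b,\mathfrak c$ be ideals of $X,Y,Z$, which may be copies of the same sector. Suppose that $\mathfrak a$ is linked to $\mathfrak b$, and $\mathfrak b$ to $\mathfrak c$. Consider the simple ideal

$$\mathfrak q=\mathfrak a\otimes\mathcal I+\mathcal I\otimes\mathfrak b+\mathfrak a\otimes\mathfrak b$$

of $XY$, and apply Lemma 3 to the pair $XY$, $Z$. The Lie ideal $D_{\mathfrak c}$ contains $\mathcal I\otimes\mathfrak b$, hence all of $\mathfrak q$, so $\mathfrak q$ is linked to $\mathfrak c$. If $\mathfrak a$ were linked to $\bar{\mathfrak c}$, the same reasoning would link $\mathfrak q$ to $\bar{\mathfrak c}$, contradicting Lemma 3(a). So $\mathfrak a$ is linked to $\mathfrak c$.

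The ideals thus fall into two equivalence classes, and each nontrivial sector has one ideal in each class. Represent every sector so that a fixed class acts by left multiplication. The choice is stable under composition, since $\mathfrak q$ is in the class of $\mathfrak a$ and $\mathfrak b$.

In these representations $\mathfrak h_{XY}$ contains $\ell(\mathfrak{sl}(\mathsf H_X\otimes\mathsf H_Y))$. By Eq. (10), the states of $XY$ are the positive operators on $\mathsf H_X\otimes\mathsf H_Y$. If one of the two sectors is trivial, the same follows directly from Postulate 1. Summing over sectors, $\mathfrak S_{AB}$ is the positive cone of $\mathcal A\otimes\mathcal B$.

Let $\Omega=\bigoplus_i|I_i\rangle\!\rangle\langle\!\langle I_i|$, with $|I_i\rangle\!\rangle=\sum_m|m\rangle\otimes|m\rangle\in\mathsf H_i\otimes\mathsf H_i$. Choi's theorem [19], applied block by block, says that $T\mapsto(T\otimes\mathcal I)\Omega$ is a bijection from the completely positive maps of $\mathcal A$ onto the positive cone of $\mathcal A\otimes\mathcal A$. Since $\Omega$ is a state and has full rank as a tensor, every $T\in\mathfrak T_A$ is completely positive. If instead $T$ is any completely positive map, then $(T\otimes\mathcal I)\Phi$ is a state. It equals $(T'\otimes\mathcal I)\Phi$ for some $T'\in\mathfrak T_A$, and dynamical faithfulness gives $T=T'$.

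Conversely, such algebras satisfy Postulate 1, and the normalized $\Omega$ satisfies Postulate 2. Their sectors are the matrix blocks, on whose pure states the unitaries act transitively. This is Postulate 3. ∎

### 6.3 Continuous exchange of identical systems

Complex Hilbert spaces also follow from a different hypothesis, which involves neither pure nor faithful states.

**Theorem 5.** *Assume only Postulate 1, and suppose that the swap of two copies of $A$ belongs to $G_{AA}$. Then $A$ is ergodic, and Theorem 1 holds for $AA$ with $\dim V_0=\dim W_0=1$. In particular, $\dim V_A=n^2$ for an integer $n$. If $k=1$, as is necessarily the case for prime $n$, the normalized states of $A$ are exactly the $n\times n$ density matrices.*

*Proof.* The linear map $\lambda:\mathfrak h_A\to V_A^*$, $\lambda(X)=u_A\circ X$, has kernel $\mathfrak g_A$. By Lemma 1,

$$\mathfrak g_{AA}\subseteq\ker(\lambda\otimes\lambda)=\mathfrak g_A\otimes\mathfrak h_A+\mathfrak h_A\otimes\mathfrak g_A.$$

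Hence $G_{AA}$ fixes $\chi\otimes\chi'$ whenever $\chi$ and $\chi'$ are normalized $G_A$-invariant states. As $G_{AA}$ contains the swap, $\chi=\chi'$, and $A$ is ergodic.

By Eq. (7), conjugation by $G_{AA}$ preserves the algebra $\operatorname{End}(V_0)$ of the first copy. The swap moves this algebra to the second copy, so it consists of scalars. The same holds for $W_0$. Thus $n=\prod_\alpha\dim\mathsf H_\alpha$, and the last statement is Eq. (10). ∎

Table 1 collects the results.

| Added to Postulate 1 | Conclusion |
|---|---|
| Unique invariant local states | Continuous reversible interactions are unitary (Theorem 1) |
| Postulate 3 | Bipartite entanglement and Bell correlations are quantum (Theorem 2, Corollary 2) |
| Postulates 2 and 3 | Each sector is a separable product of quantum systems (Theorem 3) |
| Postulates 2 and 3, unrestricted effects | C\*-algebras with completely positive maps (Theorem 4) |
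| Continuous swap | $V_A$ is a tensor product of spaces of Hermitian matrices (Theorem 5) |

**Table 1.** Hypotheses and their consequences.

## 7. Conclusions

Continuous reversibility within sectors supplies the additional postulate sought in Ref. [1]. With unrestricted effects it is necessary and sufficient, given Postulates 1 and 2, for Quantum Mechanics with superselection rules, Classical Mechanics included. The C\*-algebra now fixes the states, the effects and the composites, and its adjoint does not depend on the choice of a faithful state. The interactions produce the algebra. The faithful state ensures that no part of the system escapes them, and that all completely positive maps are available.

Theorem 4 complements the reconstruction of Ref. [7]. It assumes no purification and covers theories that purification excludes, but it requires unrestricted effects. Theorem 3 and the example following it show which state spaces appear when that assumption is dropped.

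The question of Refs. [9, 10] is answered here for continuous reversibility, in theories obeying the ancilla rule of Eq. (1): everything that can be entangled is quantum. Three limits should be kept in mind. First, the ancilla rule is essential to the proof. It is automatic in a theory closed under circuits, but Refs. [9, 11, 12] do not assume it, and I do not settle the problem for an isolated pair of state spaces. Second, Lie algebras do not detect discrete interactions, so the version of the question with disconnected groups is not decided. Third, all systems are finite-dimensional, and the conditional infinite-dimensional construction of Ref. [1] is not extended.
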